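\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{Linear Sections of the Point--Hyperplane Flag Variety\\ and the Weight Hierarchy of Flag Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the largest number of $\Fq$-rational points on a linear section, of any given codimension, of the variety of incident point--hyperplane pairs of $\PP^{n-1}$. The formula holds for all $n\ge 3$ and all $q>\min\{n^3,6000\}$, and it fails for $q=2$. It gives the complete weight hierarchy of Rodier's flag codes over all but finitely many finite fields, and shows that over these fields the codes satisfy the chain condition.
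\end{abstract}

\section{Introduction}

The incident pairs of a point and a hyperplane of $\PP^{n-1}$ form the simplest flag variety with more than one step. In its natural embedding it consists of the $n\times n$ matrices of rank one and trace zero, taken up to scalars. Its points over $\Fq$ are easy to count. We ask how many of them can lie in a linear subspace of a given dimension. An answer for every dimension amounts to knowing all generalized Hamming weights \cite{W,TV} of the associated linear code, which we call the \emph{flag code}.

These codes were introduced by Rodier \cite{R}, who showed that their minimum distance is $q^{2n-3}-q^{n-2}$. Cardinali and Giuzzi \cite{CG} later described the weights of all codewords. Both results concern sections by a single hyperplane. As far as we know, the remaining generalized Hamming weights have not been determined, except for the last few, which come from linear spaces on the variety. We determine all of them, for every $n\ge3$, provided that $q>\min\{n^3,6000\}$ (Theorem \ref{thm:main}). For $n\ge 4$ we also obtain the first $n$ of them over every finite field. Some condition on $q$ is needed, since the general formula is false for $q=2$. We do not decide it for the other small fields.

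The same question has been answered for Hermitian varieties \cite{HTV} and, through the theory of product codes, for Segre varieties \cite{WY,S}. It has also been studied for Grassmannians \cite{N,HJR}, determinantal varieties \cite{BGH} and polar Grassmannians \cite{P}. Our variety is a hyperplane section of a Segre variety, but the bound inherited in this way is too large by a factor of about $q$ in most codimensions.

The formula and the sections attaining it are described in the next section. In Section \ref{sec:special} we prove the upper bound for three special kinds of subspaces. Sections \ref{sec:span} and \ref{sec:ghw} reduce the general case to these.

\section{Preliminaries}\label{sec:prelim}

Let $q$ be a prime power, let $n\ge3$, and let $V=\Fq^n$, with basis $e_1,\dots,e_n$ and dual basis $\varepsilon_1,\dots,\varepsilon_n$. Put $[m]=(q^m-1)/(q-1)$ for $m\ge0$. We use the same letter for a nonzero vector and for the projective point it defines. Let $H\subset V\otimes V^*$ be the kernel of the trace $x\otimes\xi\mapsto\xi(x)$.

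A \emph{flag} is a pair $(x,\xi)\in\PP(V)\times\PP(V^*)$ with $\xi(x)=0$, identified with the point $x\otimes\xi$ of $\PP(H)$. There are $[n][n-1]$ flags, and they span $H$. The flag code is the code of this projective system. It has dimension $n^2-1$, and its codewords are obtained by evaluating $\xi(Ax)$, for $A\in\operatorname{End}(V)$, at fixed representatives of the flags. For a subspace $L\subseteq H$, let $N(L)$ be the number of flags in $L$. By \cite{TV}, the $r$-th generalized Hamming weight of the code is
\begin{equation}\label{eq:dr}
d_r=[n][n-1]-\max\{N(L): L\subseteq H,\ \dim L=n^2-1-r\}.
\end{equation}
Interchanging $V$ and $V^*$ preserves the problem, and we refer to this as \emph{duality}.

For $a\ge1$ define
\[
g_a(0)=0,\qquad g_a(s)=q^a[s-1]+q^{\min\{a+s-1,\;n-2\}}\quad\text{for } s\ge1 .
\]
For $0\le K\le n-2$ put $\Gamma(K)=[K]$. For $n-1\le K\le n^2-1$ put
\begin{equation}\label{eq:Gamma}
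\Gamma(K)=[j][n-1]+g_j(s),\qquad\text{where } K+1=jn+s,\quad 0\le s\le n-1 .
\end{equation}

\begin{example}\label{ex:chain}
For every $q$ there is a chain $L_0\subset L_1\subset\dots\subset L_{n^2-1}=H$ with $\dim L_K=K$ and $N(L_K)=\Gamma(K)$. For $K\le n-2$ take $L_K=e_1\otimes\spn{\varepsilon_2,\dots,\varepsilon_{K+1}}$. For $n-1\le K\le n^2-2$, let $X=\spn{e_1,\dots,e_j}$, let $\Xi$ be spanned by the first $s$ terms of the list $\varepsilon_{j+2},\dots,\varepsilon_n,\varepsilon_1,\dots,\varepsilon_j$, and take
\[
L_K=\bigl((X\otimes V^*)\cap H\bigr)\oplus(e_{j+1}\otimes\Xi).
\]
This space contains all $[j][n-1]$ flags with $x\in X$. Its other flags are those with $x\in e_{j+1}+X$ and $\xi\in\Xi$. If $s\ge1$, each of these $q^j$ vectors $x$ gives $[s-1]$ flags, and it gives $q^{s-1}$ more when $\Xi$ vanishes at $x$. The latter happens for $q^{\min\{j,\,n-1-s\}}$ vectors. So there are $g_j(s)$ other flags.
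\end{example}

\begin{example}\label{ex:two}
Let $q=2$, and let $L$ be spanned by the $e_i\otimes\varepsilon_k$ with $i\le3$ and $k\ne i$. A flag lies in $L$ exactly when $x\in\spn{e_1,e_2,e_3}$ and the supports of $x$ and $\xi$ are disjoint. Hence $\dim L=3n-3$ and
\[
N(L)=3[n-1]+3[n-2]+[n-3]=19\cdot2^{n-3}-7,
\]
whereas $\Gamma(3n-3)=18\cdot2^{n-3}-7$. Thus the spaces $L_K$ are not all optimal for $q=2$.
\end{example}

We shall often use the identity
\begin{equation}\label{eq:ab}
ab=n(a+b-n)+(n-a)(n-b),
\end{equation}
as well as the following known results.

\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] {\rm(\cite{LR})} A closed subset of a projective space over $\Fb$, of pure dimension $m$ and degree $\Delta$, has at most $\Delta[m+1]$ points that are rational over $\Fq$.
\item[(b)] {\rm(\cite[Th.~6.3]{J}, \cite[Prop.~18.10]{H})} Let $\pi$ be a morphism from an irreducible projective variety $Z$ over $\Fb$ to a projective space, and let $\Lambda$ be a general hyperplane. If $\dim\pi(Z)\ge2$, then $\pi^{-1}(\Lambda)$ is irreducible. If $\dim\pi(Z)\ge1$, then $\pi(Z)\cap\Lambda$ spans a hyperplane in the span of $\pi(Z)$.
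\item[(c)] {\rm(\cite{CL})} For any integer $\rho$, among the order ideals of a given size in the product of chains $\{1,\dots,n\}^2$, the lexicographic initial segment has the largest number of elements $(i,t)$ with $i+t\ge\rho$.
\end{enumerate}
\end{fact}

From here until Theorem \ref{thm:main}, $L$ is a subspace of $H$ of dimension $K$ with $n-1\le K\le n^2-2$. The integers $j$ and $s$ are as in \eqref{eq:Gamma}, and $D=j+n-3$. Thus
\begin{equation}\label{eq:range}
1\le j\le n-1,\qquad K\le(j+1)n-2,\qquad \Gamma(K)\ge q^D .
\end{equation}

\section{Special linear sections}\label{sec:special}

The results of this section hold for every $q$. We begin with some properties of the functions $g_a$.

\begin{lemma}\label{lem:g}
Let $a\ge1$ and $\sigma,\tau,m\ge0$. Then
\begin{enumerate}
\item[(i)] $g_a(\sigma)\le g_{a+1}(\sigma)$;
\item[(ii)] $g_a(\sigma)+g_a(\tau)\le g_a(\sigma+\tau)$;
\item[(iii)] $g_a(\sigma)+q^\sigma\le g_a(\sigma+1)$;
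\item[(iv)] $g_a(m+\sigma)=q^a[m]+g_{a+m}(\sigma)$ if $a+m\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iv) are immediate from the definition, and so are (ii) and (iii) for $\sigma=0$. For $\sigma\ge1$ we have $g_a(\sigma+\tau)-g_a(\sigma)\ge q^{a+\sigma-1}[\tau]$. This gives (iii), and it gives (ii) because $g_a(\tau)\le q^a[\tau]$.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $U$ be an $\Fq$-vector space of dimension $\nu$, and let $M\subset U\otimes U^*$ be a subspace of dimension $k\ge1$ on which the trace vanishes. Then $\PP(M)$ has at most $[k-1]+q^{\min\{k,\nu-1\}-1}$ points of rank one.
\end{lemma}

\begin{proof}
We may assume that there is such a point. Let $A$ be a largest subspace of $M$ consisting of tensors of rank at most one, and let $w=\dim A$. The elements of $A$ have a common tensor factor and trace zero, so $w\le\min\{k,\nu-1\}$.

Let $A'$ be one of the $[k-w]$ subspaces of $M$ that contain $A$ as a hyperplane. Some $2\times2$ minor is nonzero on $A'$ and vanishes identically on $A$. Its restriction to $A'$ is a product of two linear forms, one of which defines $A$. So $\PP(A')\setminus\PP(A)$ has at most $q^{w-1}$ points of rank one. The total is at most $[w]+q^{w-1}[k-w]=[k-1]+q^{w-1}$.
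\end{proof}

\begin{lemma}\label{lem:strip}
Let $X\subset V$ have dimension $a$ with $1\le a\le n-1$, and let $M\subseteq(V/X)\otimes V^*$ have dimension $\sigma$. Then at most $g_a(\sigma)$ flags $(x,\xi)$ satisfy $x\notin X$ and $\bar x\otimes\xi\in M$, where $\bar x$ is the class of $x$ in $V/X$.
\end{lemma}

\begin{proof}
Assume $\sigma\ge1$. There are $q^a$ points of $\PP(V)$ above a point $\bar x$. If $\xi\notin X^\perp$, then $\xi$ vanishes at exactly $q^{a-1}$ of them. If $\xi\in X^\perp=(V/X)^*$, then $\xi$ vanishes at all of them when $\xi(\bar x)=0$, and at none otherwise.

Let $M_0$ be the space of elements of trace zero in $M\cap((V/X)\otimes X^\perp)$. Let $k=\dim M_0$, and let $N_0$ be the number of points of rank one in $\PP(M_0)$. The number of flags in question is at most
\[
q^{a-1}([\sigma]-[k])+q^aN_0 .
\]
For $k=0$ this equals $q^a[\sigma-1]+q^{a-1}$. For $k\ge1$, Lemma \ref{lem:rough} with $\nu=n-a$ bounds it by $q^a[\sigma-1]+q^{\min\{a+k-1,\,n-2\}}$. Neither expression exceeds $g_a(\sigma)$.
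\end{proof}

\begin{definition}
An \emph{$a\times b$ block} is a subspace $X\otimes\Xi$ of $V\otimes V^*$ with $\dim X=a$ and $\dim\Xi=b$. We call $L$ \emph{special} if one of the following holds.
\begin{enumerate}
\item[(I)] $L\supseteq B\cap H$ for an $a\times b$ block $B$ with $a+b=j+n$.
\item[(II)] $j=1$, and $L$ contains an $a\times b$ block $B$ with $a+b=n$ and $a,b\ge2$.
\item[(III)] $s=n-1$, and $L$ lies in a $(j+1)\times n$ block or in an $n\times(j+1)$ block.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:special}
If $L$ is special, then $N(L)\le\Gamma(K)$.
\end{proposition}

\begin{proof}
Suppose that (I) or (II) holds, with $B=X\otimes\Xi$. By duality we may assume $a\le b$. Put $\alpha=a-j$ and $\beta=b-j$, so that $0\le\alpha\le\beta$ and $j+\alpha+\beta\le n$.

We first count the flags in $B$. If the pairing between $X$ and $\Xi$ has rank $\rho$, their number is $[a][b]-q^{b-1}([a]-[a-\rho])$; compare \cite{BGH}. In case (I) we have $\rho\ge j$, so this is at most $[a][b]-q^{n-1}[j]$. In case (II) it is $[a][b]$. In both cases the bound obtained equals
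\begin{equation}\label{eq:inside}
[j][n-1]+q^j[\alpha][\beta].
\end{equation}
The dimension of $L\cap B$ is $ab-1$ in case (I) and $ab$ in case (II). So in both cases the space $M=(L+B)/B$ has dimension $\sigma=s-\alpha\beta$.

If $\alpha=0$, then $B=X\otimes V^*$ with $\dim X=j$, and Lemma \ref{lem:strip} gives the result. Let $\alpha\ge1$, so that $b\le n-1$. Denote by $M_1$ and $M_2$ the intersections of $M$ with $(V/X)\otimes\Xi$ and with $X\otimes(V^*/\Xi)$, and by $\sigma_1$ and $\sigma_2$ their dimensions. By Lemma \ref{lem:strip} and its dual, $L$ has at most $g_a(\sigma_1)$ flags with $x\notin X$, $\xi\in\Xi$, and at most $g_b(\sigma_2)$ flags with $x\in X$, $\xi\notin\Xi$. A flag of $L$ with $x\notin X$ and $\xi\notin\Xi$ gives a point of $\PP(M)$ outside $\PP(M_1\oplus M_2)$. This point determines the flag, since reducing modulo $X$ recovers $\xi$ and reducing modulo $\Xi$ recovers $x$. By Lemma \ref{lem:g}(i)--(iii), the number of flags of $L$ outside $B$ is therefore at most
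\[
g_a(\sigma_1)+g_b(\sigma_2)+[\sigma]-[\sigma_1+\sigma_2]\le g_b(\sigma).
\]

In view of \eqref{eq:inside}, it remains to show that $q^j[\alpha][\beta]+g_b(\sigma)\le g_j(s)$. Put $m=\alpha+\beta-1$ and $e=(\alpha-1)(\beta-1)$. Then $s=m+\sigma+e$ and $b\le j+m\le n-1$. Lemma \ref{lem:g} gives
\[
g_j(s)=q^j[m]+g_{j+m}(\sigma+e)\ge q^j[m]+g_b(\sigma)+g_{j+m}(e).
\]
Since $[\alpha][\beta]=[m]+q[\alpha-1][\beta-1]$, we only need
\[
q^{j+1}[\alpha-1][\beta-1]\le g_{j+m}(e).
\]
For $e=0$ both sides vanish. For $e=1$ we have $m=3$, so the left side is $q^{j+1}$ and the right side is at least $q^{j+2}$. For $e\ge2$ the left side is less than $q^{j+m}$ and the right side is at least $q^{j+m}$.

Now suppose that (III) holds, say $L\subset X\otimes V^*$ with $\dim X=j+1$. Then $L$ is a hyperplane of $(X\otimes V^*)\cap H$. It is given by an equation $\xi(Ax)=0$, where $A\colon X\to V$ is not a scalar multiple of the inclusion. Hence $N(L)=[j+1][n-2]+q^{n-2}E$, where $E$ is the number of $x\in\PP(X)$ with $Ax\in\spn{x}$. The eigenspaces of $A$ are independent proper subspaces of $X$, so $E\le[j]+1$. This gives
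\[
N(L)\le[j][n-1]+q^j[n-2]+q^{n-2}=\Gamma(K).\qedhere
\]
\end{proof}

\section{Subvarieties with a small linear span}\label{sec:span}

In this section varieties, their points and their spans are taken over $\Fb$. For a subset $Z$ of a projective space, $\spn{Z}$ denotes the vector space that it spans. We view $\PP(V)\times\PP(V^*)$ in its Segre embedding, and write $\pi_1,\pi_2$ for the two projections. The first lemma is an instance of Castelnuovo's method of successive hyperplane sections.

\begin{lemma}\label{lem:span}
Let $Z\subseteq\PP(V)\times\PP(V^*)$ be closed and irreducible. Define $a,b,c,a',b'$ by
\begin{gather*}
\dim\pi_1(Z)=a-1,\qquad \dim\pi_2(Z)=b-1,\qquad \dim Z=a+b-2-c,\\
a'=\dim\spn{\pi_1(Z)},\qquad b'=\dim\spn{\pi_2(Z)} .
\end{gather*}
Then $c\ge0$, $c+1\le a\le a'\le n$ and $c+1\le b\le b'\le n$. If $c\ge1$, then
\begin{equation}\label{eq:span}
\dim\spn{Z}\ge ab-\binom{c+1}{2}+(a-c)(b'-b)+(b-c)(a'-a).
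\end{equation}
\end{lemma}

\begin{proof}
The first inequalities are clear. Let $c\ge1$, and let $f_1,\dots,f_{a-1}$ be general linear forms on $V$. Let $Z_i$ be the subset of $Z$ where $f_1(x)=\dots=f_i(x)=0$. By Fact \ref{fact}(b), for $i\le a-2$ the set $Z_i$ is irreducible of dimension $\dim Z-i$, and $f_{i+1}(x)\ne0$ on a dense subset of it. Contraction with $f_{i+1}$ therefore maps $\spn{Z_i}$ onto $\spn{\pi_2(Z_i)}$, and it kills $\spn{Z_{i+1}}$. Hence
\[
\dim\spn{Z}\ge\sum_{i=0}^{a-2}\dim\spn{\pi_2(Z_i)}+\dim\spn{Z_{a-1}} .
\]

Every fibre of $Z\to\pi_2(Z)$ has dimension at least $a-c-1$. So $\pi_2(Z_i)=\pi_2(Z)$ for $i\le a-c-1$, and each of these $a-c$ terms equals $b'$. Moreover $Z_{a-c-1}$ has dimension $b-1$, so $\pi_2$ has finite fibres on a dense open subset of it. The later $Z_i$ meet this subset because the forms are general. Thus the terms with $a-c\le i\le a-2$ are at least $b-1,\dots,b-c+1$, respectively.

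Finally, $\pi_1(Z_{a-1})$ contains $a'-a+1$ linearly independent points, by Fact \ref{fact}(b). The fibre of $Z$ over each of them has dimension at least $b-c-1$. Hence $\dim\spn{Z_{a-1}}\ge(a'-a+1)(b-c)$. Adding these estimates gives \eqref{eq:span}.
\end{proof}

By a \emph{large subvariety} of $L$ we mean a closed irreducible subvariety $Z$ of $\PP(V)\times\PP(V^*)$ that is defined over $\Fq$, has dimension at least $D$, and satisfies $\spn{Z}\subseteq L\otimes\Fb$. We call it \emph{exceptional} if $n=4$, $s=3$, $\spn{Z}=L\otimes\Fb$, and $\pi_1$ is a generically finite map of $Z$ onto a linear space of dimension $D$.

\begin{proposition}\label{prop:class}
If $L$ has a large subvariety that is not exceptional, then $L$ is special.
\end{proposition}

\begin{proof}
Let $Z$ be such a subvariety, and use the notation of Lemma \ref{lem:span}. The spaces $X=\spn{\pi_1(Z)}$ and $\Xi=\spn{\pi_2(Z)}$ are defined over $\Fq$. They give an $a'\times b'$ block $B$ containing $\spn{Z}$, where we suppress extension of scalars from the notation. We have
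\begin{equation}\label{eq:budget}
a+b-n\ge j+c-1,\qquad \dim\spn{Z}\le K\le(j+1)n-2 .
\end{equation}
If $\dim\spn{Z}=(j+1)n-2$, then $s=n-1$ and $L=\spn{Z}\subseteq B$. We distinguish four cases.

\medskip\noindent
Case 1: $c=0$. Here $Z=\pi_1(Z)\times\pi_2(Z)$, so $B=\spn{Z}\subseteq L\subseteq H$. Thus $\Xi\subseteq X^\perp$ and $a'+b'\le n$. By \eqref{eq:budget}, $j=1$ and $a'+b'=n$. If $a',b'\ge2$, then (II) holds. If $a'=1$, then $B=(X\otimes V^*)\cap H$ and (I) holds. The case $b'=1$ is dual.

\medskip\noindent
Case 2: $c=1$. Suppose first that $a'=a$ and $b'=b$. Since $a+b>n$, the block $B$ is not contained in $H$. By \eqref{eq:span}, $\dim\spn{Z}\ge ab-1$, so $\spn{Z}=B\cap H$. Now \eqref{eq:ab} and \eqref{eq:budget} force $a+b=j+n$, and (I) holds.

Otherwise we may assume by duality that $b'\ge b+1$. Then \eqref{eq:span} reads
\[
\dim\spn{Z}\ge a(b+1)-2+(a-1)(b'-b-1)+(b-1)(a'-a),
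\]
and $a(b+1)\ge(j+1)n$ by \eqref{eq:ab}. So equality holds throughout. This means that $a'=a$, $b'=b+1$ and $\{a',b'\}=\{j+1,n\}$, and (III) holds.

\medskip\noindent
Case 3: $c=2$. Here $a,b\ge3$ and $ab\ge(j+1)n$. Suppose that $a'>a$ or $b'>b$. Then $\dim\spn{Z}\ge ab-2$, which forces $\{a,b\}=\{j+1,n\}$. Say $b=n$. Then $n\ge a'>a\ge3$, and \eqref{eq:span} gives $\dim\spn{Z}\ge ab-3+(n-2)>K$, a contradiction. So $a'=a$ and $b'=b$.

From $ab-3\le K$ we now get $a+b-n=j+1$ and $(n-a)(n-b)\le1$. If $j=1$, then $a,b\ge3$ implies $a=b=n-1$. In that case $n=4$ and $\dim\spn{Z}=K=6$, so $Z$ is exceptional. Hence $j\ge2$, and the pairing between $X$ and $\Xi$ has rank at least $a+b-n\ge3$.

We claim that $\dim\spn{Z}\ge ab-2$. If not, the space $\mathcal A$ of bilinear forms on $X\times\Xi$ that vanish on $Z$ has dimension $3$. It contains the pairing. It contains no form of rank one, because $Z$ is irreducible and its projections span $X$ and $\Xi$. Consider
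\[
I=\{(x,A)\in\PP(X)\times\PP(\mathcal A): A(x,\cdot)=0\}.
\]
The fibre of $Z$ over any $x\in\PP(X)$ spans a subspace of codimension at most $2$ in $\Xi$. So the map $A\mapsto A(x,\cdot)$ has rank at most $2$. Thus $I$ maps onto $\PP(X)$, and $\dim I\ge a-1$. On the other hand, the fibre of $I$ over $A$ has dimension $a-1-\operatorname{rank}A$. In the plane $\PP(\mathcal A)$ the forms of rank $2$ make up a set of dimension at most $1$, and all other forms have rank at least $3$. Hence $\dim I\le a-2$, a contradiction.

The claim gives $ab=(j+1)n$ and $L=\spn{Z}$, so (III) holds.

\medskip\noindent
Case 4: $c\ge3$. Since $n\ge c+1$, the relations \eqref{eq:ab}, \eqref{eq:span} and \eqref{eq:budget} give
\[
\dim\spn{Z}\ge(j+1)n+(c-2)n-\binom{c+1}{2}\ge(j+1)n-2+\frac{c(c-3)}{2}.
\]
Equality must hold throughout. Thus $c=3$, $a=b=n=4$, $j=2$ and $L=\spn{Z}$. Then $Z$ is exceptional, so this case does not occur.
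\end{proof}

\section{Generalized Hamming weights of flag codes}\label{sec:ghw}

We now show that a subspace with many flags has a large subvariety. The main point is to do this with a condition on $q$ that does not depend on $n$. For a point $x$, let $W_x=\{\xi: x\otimes\xi\in L\}$ and $w(x)=\dim W_x$, extending scalars if $x$ is not rational. Note that $w(x)\le n-1$. Define $w^*(\xi)$ dually.

If $d\ge1$ linearly independent points satisfy $w(x)\ge t\ge1$, then $dt\le K$. By \eqref{eq:ab} and \eqref{eq:range}, this implies
\begin{equation}\label{eq:dt}
d+t\le D+3 .
\end{equation}

\begin{lemma}\label{lem:level}
Let $\Xi\subseteq V^*$ have dimension $b$, and let $1\le t\le n-1$. Let $T_t(\Xi)$ be the set of rational points $x$ with $\dim(W_x\cap\Xi)\ge t$. Then either
\[
q^{t-1}|T_t(\Xi)|\le(b-t+1)^2[D],
\]
or $L$ has a large subvariety whose nonempty fibres under $\pi_1$ have dimension at least $t-1$.
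\end{lemma}

\begin{proof}
Suppose that the inequality fails. Put $e=b-t+1$, which is positive because $T_t(\Xi)$ is nonempty. Let $X$ be the span of $T_t(\Xi)$, let $d=\dim X$, and put $c=d+t-D-1$. Since $q^{t-1}[D+1-t]\le[D]$, we have
\begin{equation}\label{eq:many}
|T_t(\Xi)|>e^2[d-c].
\end{equation}
Hence $c\ge1$, while $c\le2$ by \eqref{eq:dt}.

The condition $\dim(W_x\cap\Xi)\ge t$ is the vanishing of the $e\times e$ minors of the map $\Xi\to(V\otimes V^*)/L$, $\xi\mapsto x\otimes\xi$. It defines a closed subset $T$ of $\PP(X)$ by forms of degree $e$ over $\Fq$. We claim that $T$ contains an absolutely irreducible closed subvariety $T_0$, defined over $\Fq$, of codimension less than $c$ in $\PP(X)$.

This is clear if all the forms are zero. Otherwise $|T_t(\Xi)|\le e[d-1]$ by Fact \ref{fact}(a), so $c=2$. Let $h$ be the greatest common divisor of the forms. Suppose that no irreducible factor of $h$ over $\Fq$ is absolutely irreducible. A rational zero of such a factor $h'$ is a zero of all its conjugate components, so these zeros lie in a set of pure codimension $2$ and degree at most $(\deg h')^2$. The points of $T$ with $h\ne0$ lie in a set of pure codimension $2$ and degree at most $(e-\deg h)^2$. These degrees add up to at most $e^2$, and Fact \ref{fact}(a) contradicts \eqref{eq:many}. So some factor of $h$ defines the required $T_0$.

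On a dense open subset of $T_0$ the function $w$ is constant and at least $t$. Over this subset the spaces $\PP(W_x)$ form a projective bundle. Its closure is irreducible, is defined over $\Fq$, and has dimension at least $(d-c)+(t-1)=D$. Its fibres over $T_0$ have dimension at least $t-1$.
\end{proof}

\begin{proposition}\label{prop:large}
If $q>\min\{n^3,6000\}$ and $N(L)\ge q^D$, then $L$ has a large subvariety.
\end{proposition}

\begin{proof}
Suppose that it has none. If $q>n^3$, then Lemma \ref{lem:level} gives
\[
N(L)=\sum_{t=1}^{n-1}q^{t-1}|T_t(V^*)|\le n^3[D]<q^D .
\]
So assume $q>6000$. We shall find a subspace $\Xi$ for which the factor $(b-t+1)^2$ in the lemma is bounded.

\medskip\noindent
Step 1: choice of a set of flags. Let $X_t$ be the span of the rational points with $w(x)\ge t$, and let $a_t=\dim X_t$. Choose a basis of $X_1$ which contains, for each $t$, a basis of $X_t$ made of points with $w(x)\ge t$. The corresponding subspaces $x\otimes W_x$ of $L$ are independent, so $\sum_ta_t\le K$. The pairs $(i,t)$ with $1\le i\le a_t$ thus form an order ideal in $\{1,\dots,n\}^2$ with fewer than $(j+1)n$ elements. Compare it with the $(j+1)\times n$ rectangle by means of Fact \ref{fact}(c). For each $e\ge0$ we find that at most $\binom{e+3}{2}$ values of $t$ satisfy $a_t>0$ and $a_t+t\ge D+3-e$.

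Call $t$ \emph{high} if $a_t>0$ and $a_t+t\ge D+2$. There are at most $6$ high values. The number of flags of $L$ for which $w(x)$ is not high is at most
\[
\sum_{t\text{ not high}}[a_t][t]\le\Bigl(\frac{q}{q-1}\Bigr)^2\sum_{e\ge2}\binom{e+3}{2}q^{D+1-e}\le11\,q^{D-1}.
\]
The dual statements hold for $w^*$. Hence there are a high value $t$ of $w$ and a high value $u$ of $w^*$ such that the set $S$ of flags of $L$ with $w(x)=t$ and $w^*(\xi)=u$ satisfies
\begin{equation}\label{eq:S}
|S|\ge\frac{q-22}{36}\,q^{D-1}>166\,q^{D-1}.
\end{equation}

\medskip\noindent
Step 2: the number $\gamma=D+3-t-u$ is at most $7$. Suppose that $\gamma\ge8$. Put $a=D+1-t$ and $b=D+1-u$. Both are less than $n$, since $t$ and $u$ are high, and $a-u=\gamma-2$.

Choose $f_1,\dots,f_a\in V^*$ independently and uniformly at random. Let $S_i$ be the set of flags in $S$ with $f_1(x)=\dots=f_{i-1}(x)=0$ and $f_i(x)\ne0$. Let $k_i$ be the dimension of the span of the $\xi$ occurring in $S_i$. Contracting successively with $f_1,\dots,f_a$, as in Lemma \ref{lem:span}, shows that $K\ge\sum_ik_i$.

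A given point $x$ satisfies the condition defining $S_i$ with probability $p_i=(q-1)q^{-i}$, and these events are pairwise independent for distinct points. The mean of $|S_i|$ is $\mu_i=p_i|S|\ge165\,q^{D-i}$. Each $x$ occurs at most $[t]$ times in $S$, so the variance of $|S_i|$ is at most $[t]\mu_i$. By Chebyshev's inequality, the probability that $|S_i|<\mu_i/2$ for some $i\le a$ is at most $\sum_{i\le a}4[t]/\mu_i<1/2$.

Let $Q_i$ be the number of ordered pairs of flags in $S_i$ with the same $\xi$. Each $\xi$ occurs at most $[u]$ times in $S$, so
\[
\EE Q_i\le\mu_i(1+[u]p_i)\le\nu_i,\qquad\text{where } \nu_i=2\mu_iq^{\max\{0,\,u-i\}} .
\]
By Markov's inequality, the average of the $a$ numbers $Q_i/\nu_i$ is at most $2$ with probability at least $1/2$. Their geometric mean is then at most $2$ as well. So we can fix the forms in such a way that $|S_i|\ge\mu_i/2$ for all $i$ and $\prod_iQ_i\le\prod_i(2\nu_i)$. The Cauchy--Schwarz inequality gives $2q^{k_i-1}\ge[k_i]\ge|S_i|^2/Q_i$. Consequently
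\[
\prod_{i=1}^aq^{k_i-1}\ge\prod_{i=1}^a\frac{\mu_i^2}{16\,\nu_i}\ge\prod_{i=1}^aq^{D-\max\{i,u\}} .
\]
Using \eqref{eq:ab} and $\gamma-1=a-u+1\le n$, we obtain
\[
K\ge\sum_{i=1}^a\bigl(D+1-\max\{i,u\}\bigr)=ab-\binom{\gamma-1}{2}\ge n(j+\gamma-4)-\frac{n(\gamma-2)}{2}\ge n(j+1).
\]
This contradicts \eqref{eq:range}.

\medskip\noindent
Step 3: conclusion. Let $\Xi$ be the span of the rational points with $w^*(\xi)\ge u$. By the dual of \eqref{eq:dt} and Step 2, $\dim\Xi\le D+3-u\le t+7$. Every flag in $S$ has $x\in X_t$, $\xi\in W_x\cap\Xi$ and $w(x)=t$. Therefore
\[
|S|\le[a_t][t-2]+q^{t-2}|T_{t-1}(\Xi)|+q^{t-1}|T_t(\Xi)|,
\]
where the first two terms are omitted if $t=1$. By \eqref{eq:dt} and Lemma \ref{lem:level}, this is at most $2q^{D-1}+(81+64)[D]<150\,q^{D-1}$, contrary to \eqref{eq:S}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $q>\min\{n^3,6000\}$. For $0\le K\le n^2-1$, the maximum number of flags in a $K$-dimensional subspace of $H$ is $\Gamma(K)$. Equivalently, the generalized Hamming weights of the flag code are
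\[
d_r=[n][n-1]-\Gamma(n^2-1-r),\qquad 1\le r\le n^2-1 .
\]
\end{theorem}

\begin{proof}
By Example \ref{ex:chain} and \eqref{eq:dr}, it suffices to prove that $N(L)\le\Gamma(K)$. This is trivial for $K\le n-2$ and for $K=n^2-1$. For the other values of $K$, suppose that $N(L)>\Gamma(K)$. Then $L$ is not special, by Proposition \ref{prop:special}. It has a large subvariety by Proposition \ref{prop:large}, and all its large subvarieties are exceptional by Proposition \ref{prop:class}.

Thus $n=4$, $s=3$, $q>64$, and $L\subseteq X\otimes V^*$ for some $X$ of dimension $D+1$. Since $\pi_1$ is generically finite on an exceptional subvariety, the inequality of Lemma \ref{lem:level} holds for $\Xi=V^*$ and $t=2,3$. Hence
\[
N(L)\le[D+1]+9[D]+4[D]<2q^D .
\]
But $\Gamma(K)\ge[j][3]+q^j[2]\ge2q^{j+1}=2q^D$, a contradiction.
\end{proof}

A code satisfies the \emph{chain condition} \cite{WY} if its generalized Hamming weights are attained by a nested sequence of subcodes. The spaces of Example \ref{ex:chain} are nested, so we get the following.

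\begin{corollary}
If $q>\min\{n^3,6000\}$, then the flag code satisfies the chain condition.
\end{corollary}

The first $n$ weights can be found without any condition on the field.

\begin{proposition}
Let $n\ge4$ and let $q$ be arbitrary. Then
\[
d_r=q^{2n-2-r}[r]-q^{n-2},\qquad 1\le r\le n .
\]
\end{proposition}

\begin{proof}
Example \ref{ex:chain} gives the upper bound. As in \cite{R,CG}, the codeword of a nonscalar endomorphism $A$ has weight $q^{n-2}([n]-E)$, where $E$ is the number of eigenlines of $A$. We have $E=[n-1]+1$ if $A$ is the sum of a scalar and a rank one map of nonzero trace, and $E\le[n-1]$ otherwise. So the minimum weight is $q^{2n-3}-q^{n-2}$, and every other nonzero weight is at least $q^{2n-3}$.

Suppose that all nonzero words of a two-dimensional subcode have minimum weight. The subcode is spanned by the words of two rank one maps. Some nontrivial combination $A$ of these maps has trace zero. Since $\operatorname{rank}A\le2$ and $n\ge4$, the map $A-\lambda I$ has rank at least $2$ for $\lambda\ne0$. So the word of $A$ does not have minimum weight, a contradiction.

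In the projective space of an $r$-dimensional subcode, the words of larger weight therefore meet every line. By the Bose--Burton theorem \cite{BB}, they make up at least $[r-1]$ points. The size of the support of the subcode is $q^{1-r}$ times the sum of the weights over its $[r]$ points. It is thus at least
\[
q^{1-r}\bigl([r](q^{2n-3}-q^{n-2})+[r-1]q^{n-2}\bigr)=q^{2n-2-r}[r]-q^{n-2}.\qedhere
\]
\end{proof}

\begin{remark}
We have not tried to optimize the constant $6000$. By Example \ref{ex:two}, the conclusion of Theorem \ref{thm:main} fails for $q=2$ and every $n\ge3$. We do not know whether it holds for all $q\ge3$.
\end{remark}

\end{document}
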